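\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lk}{lk}

\title[A short proof of the characterization of positive links]
{A short proof of the characterization of positive links by the $s$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Tagami characterized the positive links among the homogeneous ones, by
strong quasipositivity and by the $s$-invariant. We give a short proof which uses
only two facts about $s$: the cobordism inequality, and its values on positive and
negative knots. The required theorems of Cromwell and of Nakamura and Rudolph are
proved along the way. We also treat disconnected quasipositive surfaces, a case
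which the original argument does not cover.
\end{abstract}

\maketitle

\section{Introduction}

A diagram without negative crossings is \emph{positive}, and so is the link it
represents. Every positive link is strongly quasipositive, by a theorem of Nakamura
\cite{Nak} and Rudolph \cite{Rud99}. The converse fails, and Rudolph asked what
condition is missing. Baader \cite{Baa} showed that it is homogeneity in the sense of
Cromwell \cite{Cro}. His result was extended by Abe \cite{Abe} for knots, and then by
Abe and Tagami for links, in the following form.

\begin{thm}[{\cite[Theorem~1.3]{AT}}]\label{main}
For a non-split link $L$, the following conditions are equivalent.
\begin{enumerate}
\item $L$ is positive.
\item $L$ is homogeneous and strongly quasipositive.
\item $L$ is homogeneous and quasipositive, and $g_*(L)=g(L)$.
\item $L$ is homogeneous and $s(L)=2g_*(L)+\sharp L-1=2g(L)+\sharp L-1$.
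\end{enumerate}
\end{thm}

Here $\sharp L$ is the number of components, $s$ is the invariant of Rasmussen
\cite{Ras} and Beliakova--Wehrli \cite{BW}, and $g(L)$ and $g_*(L)$ are the least
genera of connected surfaces bounded by $L$ in $S^3$ and in $B^4$.

Baader's proof uses the HOMFLYPT polynomial. The proofs in \cite{Abe,AT} compute $s$
for all homogeneous links from the Kawamura--Lobb inequality \cite{Kaw,Lobb}, and
quote the Nakamura--Rudolph theorem and Cromwell's genus theorem. For knots, Feller,
Lewark and Lobb \cite{FLL} deduce Baader's theorem from Cromwell's theorem and their
classification of quasipositive canonical surfaces. That classification rests on
Rudolph's theorems on Murasugi sums and subsurfaces of quasipositive surfaces.

We quote none of these results. Our inputs are Theorems~\ref{cob} and~\ref{posneg}
below and the classical bound for the genus by the Alexander polynomial. The two main
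steps are elementary operations on a diagram.
\begin{itemize}
\item For $(1)\Rightarrow(2)$, we merge Seifert circles until the diagram is a closed
braid. To undo a merge is to cut a disk in two, and this keeps a braided surface
braided (Theorem~\ref{sqp}).
\item For $(4)\Rightarrow(1)$, we keep one negative cycle of the Seifert graph and
smooth away all other cycles. One more band gives a knot with $s=-2$, which is
incompatible with (4) (Lemma~\ref{cycle}).
\end{itemize}

The closest earlier work is \cite{FLL}. The idea of testing a single cycle against a
concordance invariant comes from Theorems~B and~D there, and merging two circles is
one of the seven cases of the induction for Proposition~1.1 there. The point here is
that merging alone suffices, and that neither the classification nor the exact value
of $s$ is needed. The proof that we include for Cromwell's theorem is not new; it
follows Kindred \cite{Kin}.

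For links there is one further issue. The proofs of $(2)\Rightarrow(3)\Rightarrow(4)$
in \cite{AT} use the formula $s(L)=2g_*(L)+\sharp L-1$ for quasipositive links. This
formula can fail, even for non-split strongly quasipositive links
(Remark~\ref{example}). Lemma~\ref{split} closes the gap, so that Theorem~\ref{main}
holds as stated. A reader interested only in knots can skip that lemma.

The paper is arranged as follows. Section~\ref{sec:hom} concerns the $s$-invariant and
the genus of homogeneous links. Section~\ref{sec:qp} deals with quasipositive links.
Theorem~\ref{main} is proved in Section~\ref{sec:pos}.

All links, diagrams, surfaces and band moves are oriented. Surfaces bounded by links
are smooth, compact and without closed components. The genus $g(\Sigma)$ of a surface
is the sum of the genera of its components. Joining components by tubes does not
change it. Hence $g(\Sigma)\ge g(L)$ if $\Sigma\subset S^3$, and
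$g(\Sigma)\ge g_*(L)$ if $\Sigma\subset B^4$, where $L=\partial\Sigma$.

\section{The $s$-invariant and homogeneous links}\label{sec:hom}

In this section, we fix notation, state the facts that we quote, and determine the
genus of a homogeneous link.

\subsection{Seifert graphs}
Let $D$ be a diagram on the boundary $S^2$ of a ball $B\subset S^3$, with $c(D)$
crossings and $O(D)$ Seifert circles. We draw a crossing as a signed arc between two
Seifert circles. This arc lies to the left of one circle and to the right of the
other. The \emph{Seifert graph} $G(D)$ has the circles as vertices and these arcs as
signed edges. The \emph{canonical surface} $F(D)$ consists of disjoint disks in $B$
bounded by the circles, and a half-twisted band for each crossing. It deformation
retracts to $G(D)$, and its Euler characteristic is
\[ \chi(D):=O(D)-c(D). \]
An edge which lies on no cycle of $G(D)$ is a nugatory crossing: smoothing it
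disconnects its piece of the diagram. Changing such a crossing does not change the
link.

\subsection{Properties of the $s$-invariant}
We use the following two results.

\begin{thm}[{\cite[(7)]{BW}; see also \cite[Theorem~1.5]{MMSW}}]\label{cob}
Let $\Sigma\subset S^3\times[0,1]$ be a cobordism from $L_1$ to $L_2$, each of whose
components meets $L_1$. Then $s(L_2)\ge s(L_1)+\chi(\Sigma)$.
\end{thm}

\begin{thm}[{\cite[Theorem~2 and Section~5.2]{Ras}}]\label{posneg}
Let $D$ be a diagram of a knot $K$. If all its crossings are positive, then
$s(K)=1-\chi(D)$. If all are negative, then $s(K)=\chi(D)-1$.
\end{thm}

By Theorem~\ref{cob}, a band move changes $s$ by at most one. Smoothing a crossing and
its inverse are band moves. Also, puncturing a surface $\Sigma\subset B^4$ bounded by
$L$ gives a cobordism to the unknot, so
\begin{equation}\label{upper}
s(L)\le 1-\chi(\Sigma),\qquad\text{and in particular}\qquad
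s(L)\le 2g_*(L)+\sharp L-1 .
\end{equation}
The following well-known bound \cite{Pla,Shu} is an immediate consequence.

\begin{lem}\label{lower}
If $L$ is the closure of an $n$-braid with exponent sum $e$, then $s(L)\ge e-n+1$.
\end{lem}

\begin{proof}
Insert positive generators, first to cancel the negative letters and then to make the
closure a knot $K$. If $r$ insertions are made, then $s(K)=e+r-n+1$ by
Theorem~\ref{posneg}. Each insertion is a band move, so $s(L)\ge s(K)-r$.
\end{proof}

\subsection{Homogeneous links}
A diagram $D$ is \emph{homogeneous} if no cycle of $G(D)$ has edges of both signs.
Equivalently, all edges in any one block of $G(D)$ have the same sign. This is
Cromwell's definition; it agrees with the description by $*$-products used in
\cite{AT} (see \cite[Theorem~1]{Cro}). A link is \emph{homogeneous} if it has such a
diagram.

\begin{thm}[\cite{Cro}]\label{genus}
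If $D$ is a connected homogeneous diagram of $L$, then
\[ 1-\chi(D)=2g(L)+\sharp L-1. \]
\end{thm}

\begin{proof}
We follow \cite{Kin}; see also \cite{Man}. Let $V(x,y)=\lk(x^+,y)$ be the Seifert form
of $F=F(D)$. It suffices to show that $\det V\ne0$. Indeed, the Alexander polynomial
$\det(tV-V^T)$ then has breadth $b_1(F)$, while its breadth is at most the first Betti
number of any connected Seifert surface for $L$ \cite[Chapter~6]{Lic}. We use
induction on $c(D)$, the case $c(D)=0$ being trivial.

Suppose that some Seifert circle $C$ has crossings on both sides. The two sides, each
taken together with $C$, are connected homogeneous diagrams $D_1$ and $D_2$ with fewer
crossings. The surfaces $F_i=F(D_i)$ meet in the disk $\Delta$ bounded by $C$, so
$H_1(F)=H_1(F_1)\oplus H_1(F_2)$. Together with a disk outside $B$, the disk $\Delta$
forms a sphere with $F_1$ on one side and $F_2$ on the other. Say the positive normal
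of $\Delta$ points to the side of $F_1$. For curves $x_i\subset F_i$, this sphere
separates $x_1^+$ from $x_2$, so $V(x_1,x_2)=0$. Thus $V$ is block triangular, and
$\det V\neq0$ by induction.

Otherwise every Seifert circle has an empty side. Then $G(D)$ is a plane graph, and
$F$ can be laid flat in $S^2$ except for the half twists. The group $H_1(F)$ is the
direct sum of the first homology groups of the blocks. Cycles in different blocks
share at most one vertex, and by the Jordan curve theorem they do not cross there. So
they are carried by curves with disjoint projections, and $V$ is block diagonal.

Now let $x=\sum x_e e\neq0$ be a class in a block of sign $\varepsilon$. Represent it
by an embedded multicurve which runs through each band $e$ exactly $|x_e|$ times, all
in one direction. This multicurve and a parallel copy on $F$ cross only in the half
twists. They cross $x_e^2$ times in the band $e$, always with sign $-\varepsilon$.
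Hence $V(x,x)=-\frac{\varepsilon}{2}\sum x_e^2\ne0$, so each diagonal block of $V$ is
nonsingular.
\end{proof}

\section{Quasipositive links and their $s$-invariants}\label{sec:qp}

In this section, we show that positive links are strongly quasipositive, and we
establish the formula for $s$ in condition (4).

A link is \emph{quasipositive} if it is the closure of a product of conjugates of the
generators $\sigma_1,\dots,\sigma_{n-1}$ of a braid group. It is \emph{strongly
quasipositive} if the conjugates can be taken of the form
\[ \sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\le i<j\le n. \]
A word in the $\sigma_{i,j}$ is the same thing as a \emph{quasipositive braided
surface} bounded by its closure \cite{Rud92}. Such a surface consists of $n$
horizontal cross-sections of a solid vertical cylinder, oriented alike, and one
positively half-twisted band for each letter. The band of $\sigma_{i,j}$ joins the
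rims of the $i$th and $j$th disks and runs vertically outside the cylinder. The bands
lie at distinct angles around the axis, in the order of the letters.

\subsection{Positive links}

\begin{thm}[\cite{Nak,Rud99}]\label{sqp}
Let $D$ be a connected positive diagram. Then $F(D)$ is isotopic to a quasipositive
braided surface, with disks going to disks and bands to bands. In particular, $D$
represents a strongly quasipositive link.
\end{thm}

\begin{proof}
We use induction on $O(D)$. Suppose first that each Seifert circle is joined to at
most one circle on each of its sides. As $D$ is connected, the circles then form a
single chain of parallel, coherently oriented circles on $S^2$. So $D$ is a closed
positive braid, and $F(D)$ is its braided surface. This includes the case $O(D)=1$.

Otherwise some circle $C$ has two crossings $p$ and $q$, consecutive on one side of
$C$, which lead to different circles $C'$ and $C''$. Draw an arc $\alpha$ from $C'$ to
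$C''$ alongside $p$, $C$ and $q$. Its interior meets no circle and no crossing. It
lies to the left of both $C'$ and $C''$, or to the right of both, so surgery along
$\alpha$ merges them into one oriented circle. This gives a connected positive diagram
$D'$ with the same crossings and one Seifert circle fewer. The surface $F(D)$ is
recovered by cutting one disk of $F(D')$ along a proper arc which misses the bands,
namely the arc dual to $\alpha$.

By induction we may put $F(D')$ in braided position. After an isotopy within its disk,
the cutting arc consists of two radii, so it divides that disk into two sectors. Raise
one sector slightly, together with the ends of its bands. Then widen each sector to a
full disk at its own height. Nothing is in the way, because the bands run outside the
cylinder. Now $F(D)$ is a braided surface with the same positive bands.
\end{proof}

\begin{rem}
The division into two cases is the one behind the braiding algorithms of Yamada and
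Vogel \cite{Yam,Vog}; see \cite[Section~6]{HIK} for a version for surfaces. Those
algorithms push circles across crossings or across each other. Merging the circles
instead keeps us among positive diagrams. The cutting step is an elementary instance
of Rudolph's theorem on subsurfaces \cite{Rud92}.
\end{rem}

\subsection{Homogeneous quasipositive links}
Let $L$ be the closure of an $n$-braid which is a product of $e$ conjugates of
generators. Deleting the middle letter of each factor is a band move, and these moves
lead to the trivial braid. Capping off its closure, we obtain a surface
\begin{equation}\label{qpsurface}
\Sigma\subset B^4\quad\text{with}\quad \partial\Sigma=L
\quad\text{and}\quad\chi(\Sigma)=n-e .
\end{equation}
In the strongly quasipositive case, the braided surface pushed into $B^4$ also
satisfies \eqref{qpsurface}. These surfaces need not be connected.

\begin{rem}\label{example}
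The braided surface of $(\sigma_{1,3}\sigma_{2,4})^2$ consists of two annuli whose
cores have linking number $\pm1$. Its boundary $L$ is therefore a non-split link with
four components. By \eqref{upper}, $s(L)\le1<3\le 2g_*(L)+\sharp L-1$. So Theorem~3.1
and Remark~3.3 of \cite{AT} need a connectedness hypothesis.
\end{rem}

The next lemma will rule out disconnected surfaces in our situation.

\begin{lem}\label{split}
Let $D$ be a connected homogeneous diagram of $L$. Suppose that $L$ is partitioned
into $k\ge2$ nonempty sublinks $L_i$ with $\lk(L_i,L_j)=0$ for $i\ne j$, and let
$D_i\subset D$ be the diagram of $L_i$. Then
\[ \chi(D_1)+\dots+\chi(D_k)\ge\chi(D)+2k-1. \]
\end{lem}

\begin{proof}
First let $E=E'\cup E''$ be any diagram, divided into the diagrams of two sublinks
which cross each other. Call the crossings between $E'$ and $E''$ \emph{mixed}, and
let $H$ be the spanning subgraph of $G(E)$ formed by them. A Seifert circle of $E$
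switches between $E'$ and $E''$ exactly at its mixed crossings. So all degrees in $H$
are even, and every edge of $H$ lies on a cycle of $H$.

Smoothing the unmixed crossings gives a diagram with Seifert graph $H$, which
therefore has $b_0(H)$ connected pieces. It is the union of the Seifert circles of
$E'$ and of $E''$, and two of these cross. Hence $O(E')+O(E'')\ge b_0(H)+1$. Since
$\chi(E)=b_0(H)-b_1(H)-c(E')-c(E'')$, we get
\begin{equation}\label{two}
\chi(E')+\chi(E'')\ \ge\ \chi(E)+1+b_1(H)\ \ge\ \chi(E)+2 .
\end{equation}

As $D$ is connected, we can number the sublinks so that $E''=D_j$ crosses
$E'=D_1\cup\dots\cup D_{j-1}$ for $j=2,\dots,k$. Add up the resulting $k-1$
inequalities \eqref{two}. In the last one $E=D$, and $H$ has edges of both signs
because the linking number is zero. By homogeneity these edges lie on different
cycles. So $b_1(H)\ge2$ there, which gives the extra $1$.
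\end{proof}

\begin{prop}\label{value}
Let $L$ be a non-split homogeneous link, and let it be the closure of an $n$-braid
with exponent sum $e$. If a surface $\Sigma$ satisfies \eqref{qpsurface} and
$g(\Sigma)\ge g(L)$, then
\[ s(L)=2g_*(L)+\sharp L-1=2g(L)+\sharp L-1 . \]
\end{prop}

\begin{proof}
We first show that $\Sigma$ is connected. Suppose that it has $k\ge2$ components, with
boundaries $L_1,\dots,L_k$. These bound disjoint surfaces, so $\lk(L_i,L_j)=0$ for
$i\neq j$. The strands of $L_i$ form an $n_i$-braid with some exponent sum $e_i$. We
have $n=\sum n_i$, and $e=\sum e_i$ since the linking numbers vanish.

Let $D$ be a homogeneous diagram of $L$, which is connected as $L$ is non-split, and
let $D_i\subset D$ be the diagram of $L_i$. Lemma~\ref{lower} and \eqref{upper} give
$e_i-n_i+1\le s(L_i)\le1-\chi(D_i)$. By Lemma~\ref{split},
\[ \chi(\Sigma)=\sum(n_i-e_i)\ge\sum\chi(D_i)\ge\chi(D)+2k-1. \]
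This is a contradiction, because Theorem~\ref{genus} gives
\[ \chi(\Sigma)=2k-2g(\Sigma)-\sharp L\le 2k-2g(L)-\sharp L=\chi(D)+2k-2 . \]

Thus $\Sigma$ is connected. By Lemma~\ref{lower} and \eqref{upper},
\[ s(L)\ge1-\chi(\Sigma)\ge2g(L)+\sharp L-1\ge2g_*(L)+\sharp L-1\ge s(L). \qedhere \]
\end{proof}

\section{Characterization of positive links}\label{sec:pos}

In this section, we prove Theorem~\ref{main}. The following lemma takes the place of
the Kawamura--Lobb inequality.

\begin{lem}\label{cycle}
Let $D$ be a connected diagram of $L$. If $G(D)$ has a cycle $Z$ consisting of
negative edges, then $s(L)<1-\chi(D)$.
\end{lem}

\begin{proof}
Put $b=1-\chi(D)=b_1(G(D))$. Choose a connected spanning subgraph of $G(D)$ whose only
cycle is $Z$, and smooth the $b-1$ crossings that it omits. The remaining crossings
outside $Z$ are now nugatory, so we may make them negative. We obtain a negative
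diagram whose canonical surface is an annulus.

The band at a crossing $p$ of $Z$ does not separate this annulus, so the two strands
at $p$ belong to different components. Replace $p$ by two consecutive negative
crossings between the same Seifert circles. This band move produces a knot $K$, with a
negative diagram for which $\chi=-1$. By Theorem~\ref{posneg}, $s(K)=-2$. We have made
$b$ band moves in all, so $s(L)\le b-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every diagram of $L$ is connected, since $L$ is non-split.

$(1)\Rightarrow(2)$. A positive diagram is homogeneous, and $L$ is strongly
quasipositive by Theorem~\ref{sqp}.

$(2)\Rightarrow(3)$. The link is quasipositive by definition. Its braided surface
$\Sigma$ lies in $S^3$, so $g(\Sigma)\ge g(L)$. Proposition~\ref{value} gives
$g_*(L)=g(L)$.

$(3)\Rightarrow(4)$. The surface \eqref{qpsurface} has $g(\Sigma)\ge g_*(L)=g(L)$, so
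Proposition~\ref{value} applies.

$(4)\Rightarrow(1)$. Let $D$ be a homogeneous diagram of $L$. By (4) and
Theorem~\ref{genus}, $s(L)=1-\chi(D)$. By homogeneity, a cycle through a negative edge
would consist of negative edges, and Lemma~\ref{cycle} excludes this. So all negative
crossings of $D$ are nugatory. Changing them gives a positive diagram of $L$.
\end{proof}

The last step also yields the following statement, which is contained in
\cite[Lemma~4.1]{AT}.

\begin{cor}
A homogeneous diagram of a non-split positive link is positive, provided that it has
no nugatory crossings. \qed
\end{cor}

\end{document}
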